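\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}_{\delta,c_2}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Stable bundles of arbitrary rank]{Stable bundles of arbitrary rank on non-K\"ahler elliptic surfaces}
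\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moduli spaces of stable bundles of any rank on non-K\"ahler elliptic surfaces. When there are no multiple fibres, we determine exactly which divisors are spectral curves of stable bundles. With multiple fibres allowed, we show that the moduli space is irreducible, reduced and of the expected dimension above an explicit bound on the discriminant. Over a base of positive genus, this bound is optimal in every rank.
\end{abstract}

\maketitle

\section{Introduction}

On a projective surface, moduli spaces of stable bundles become irreducible and of the expected dimension when the second Chern class is large \cite{GL,OG}. The proofs rely on ample curves, which a non-K\"ahler surface does not have. If the surface is elliptic, one can use spectral curves instead, as in \cite{F,FMW}. In this article, we use them to describe the moduli spaces in arbitrary rank.

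Let $\pi:X\to B$ be a minimal non-K\"ahler elliptic surface over a curve of genus $g$, with general fibre $T$ and multiple fibres $m_1T_1,\dots,m_sT_s$. Fix a Gauduchon metric and an integer $r\geq2$. Let $\cM=\cM_{r,\delta,c_2}$ be the moduli space of stable rank-$r$ bundles with determinant $\delta$ and second Chern class $c_2$. Its expected dimension is $2rn$, where
\[ n:=c_2-\frac{r-1}{2r}\,c_1(\delta)^2 \]
is $r$ times the discriminant. Every bundle has a spectral curve, which is an effective divisor on $J=B\times T^*$. This gives the \emph{graph map}
\[ G:\cM\longrightarrow\PP \]
to the space of all divisors with the appropriate invariants.

In rank two, the graph map was studied on Hopf surfaces by Braam and Hurtubise \cite{BH} and by Moraru \cite{Mo}, and in general by Br\^{\i}nz\u{a}nescu and Moraru \cite{BM}. The article \cite{BM}, which is our starting point, describes the fibres of $G$ and, for $s=0$, its image. It also gives a criterion for smoothness at regular bundles, and shows that $G$ is an integrable system if $s=0$ and $g\leq1$. Later work in rank two concerns compact moduli spaces on Kodaira surfaces \cite{AMT,Bo} and connectedness on classical Hopf surfaces \cite{Ga}. In higher rank, fibrewise semistable bundles on principal elliptic bundles are studied in \cite{BHT}, and stable bundles on classical Hopf surfaces are constructed in \cite{BG}.

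We prove two main results. The first, Theorem \ref{image}, determines the image of $G$ in every rank and every genus when $s=0$. Reducible and non-reduced spectral curves are included. For $n>0$, a divisor $S\in\PP$ fails to come from a stable bundle exactly when it has an irreducible component $C$ with
\[ C\cdot S=1\quad\text{and}\quad\theta(C)=0, \]
where $\theta(C)\in\RR/\ZZ$ is an explicit invariant defined by the Gauduchon degree. In particular, $G$ is surjective whenever $n>1$.

The second, Theorem \ref{irreducible}, allows multiple fibres. It gives a range in which $\cM$ is a reduced and irreducible local complete intersection of dimension $2rn$, whose general point has a smooth spectral curve. For $g\geq1$, the condition is
\begin{equation}\label{introbound}
\Big(r-\frac12\Big)n>(r^2-1)(g-1)+\sum_{i=1}^s\sum_{j=2}^r\Big\lfloor j\Big(1-\frac1{m_i}\Big)\Big\rfloor ,
\end{equation}
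together with $n\geq2$ if $g=1$. In rank two, \eqref{introbound} reads $c_2-c_1^2/4>2g-2+2s/3$. The bound is optimal: for every such surface, every rank, and every integer $n\geq2$ violating \eqref{introbound}, the conclusion fails for a suitable $\delta$ (Proposition \ref{sharp}). There is a similar bound for $g=0$, which reduces to $n>0$ in Kodaira dimension at most zero. On primary Kodaira surfaces we describe the connected components for all $n>0$; there can be several when $n\leq1$. We do not determine the image of $G$ when $s>0$, and we do not claim that the bound for $g=0$ is always optimal.

Section 2 sets up spectral curves in arbitrary rank. In Section 3, we express stability in terms of sheaves on the spectral curve, and construct stable sheaves from flows on a graph. For nodal curves, this combinatorics is that of Oda and Seshadri \cite{OS}. The moduli spaces are studied in Section 4. The main step there is a bound on the dimension of every fibre of $G$. It combines the removal of jumps, as in \cite{F}, with an isotropy argument modelled on the one for the global nilpotent cone \cite{Gi}. Related bounds for sheaves on non-reduced curves in projective surfaces were obtained by Yuan \cite{Yu}.

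\section{Holomorphic vector bundles}

We use the following standard facts \cite{BPV,BM1,BM}. The curve $T$ acts on $X$ by translations along the fibres. Near a fibre of multiplicity $m\geq1$, the surface is $(\mathbb D\times T)/\mu_m$, where $\mu_m$ acts on the disc $\mathbb D$ by rotations and on $T$ by translations. We have $\chi(\cO_X)=0$, $R^1\pi_*\cO_X=\cO_B$, and $K_X=\pi^*K_B\otimes\cO_X(\sum(m_i-1)T_i)$. Every vector bundle has degree zero on all fibres and is semistable on all but finitely many. The reduced fibres on which it is unstable are its \emph{jumps}.

We write $b_i=\pi(T_i)$, and $T_b$ for the smooth fibre over $b$. The projection $p:J\to B$ has fibres $f_b$, of numerical class $f$, and constant sections $\sigma_\lambda=B\times\{\lambda\}$. An irreducible curve on $J$ other than a fibre is called horizontal.

\subsection{Line bundles}

Restricting a line bundle $L$ to the smooth fibres defines a section $\Sigma_L$ of $p$. Every section arises in this way. The line bundles with a given section form a torsor under the group $P_2$ generated by $\pi^*\Pic(B)$ and the $\cO_X(T_i)$ \cite[\S2.1]{BM}. The kernel of the isogeny $T_i^*\to T^*$ is cyclic of order $m_i$, generated by $\cO_X(T_i)|_{T_i}$.

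\subsection{Spectral curves}

Every irreducible curve on $J$ moves, so effective divisors are nef. Their self-intersections are even, by adjunction. By the Hodge index theorem and Nakai's criterion, an effective divisor with positive square is ample. For $S$ effective with $S\cdot f>0$, put $n(S)=S^2/(2S\cdot f)$. Then $n(S+f)=n(S)+1$. The classes $S-n(S)f$ have square zero and positive degree on $f$, so any two of them intersect non-negatively. This gives
\begin{equation}\label{hodge}
S\cdot S'\geq (S'\cdot f)\,n(S)+(S\cdot f)\,n(S'),\qquad n(S+S')\geq n(S)+n(S').
\end{equation}

Let $x$ be a flat coordinate on $T$, and let $\xi$ be a $\bar\partial$-closed $(0,1)$-form on $X$ representing $d\bar x$ on the fibres. The operators $\bar\partial+\zeta\xi$, $\zeta\in\CC$, define a line bundle $\mathcal P$ on $X\times\CC$. Let $E$ be a bundle with invariants $(r,\delta,c_2)$. The direct image of $E\otimes\mathcal P^{-1}$ on $B\times\CC$ is locally a generically bijective map between two free modules. Its determinant defines a divisor, which descends to the \emph{spectral curve} $S_E\subset J$. This construction is holomorphic in families. If $E|_{T_b}$ is semistable, then $S_E\cap f_b$ is the divisor of its Jordan--H\"older factors.

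For general $\zeta$, with image $\lambda\in T^*$, we have
\[ S_E\cdot\sigma_\lambda=-\chi(E\otimes\mathcal P_\zeta^{-1})=c_2-c_1^2/2. \]
Likewise $\Sigma_\delta\cdot\sigma_\lambda=-c_1^2/2$. By the see-saw principle, $S_E$ therefore belongs to
\[ \PP:=\bigcup_{N\in\Pic^{c_2}(B)}|\mathcal L_N|,\qquad \mathcal L_N:=\cO_J\big((r-1)\sigma_0+\Sigma_\delta\big)\otimes p^*N. \]
Every $S\in\PP$ satisfies $S\cdot f=r$ and $S^2=2rn$, so $n(S)=n$. For $r=2$, these divisors are the pull-backs of the graphs of \cite{BM}.

\begin{lemma}\label{base}
The bundle $V_N:=p_*\mathcal L_N$ is semistable of rank $r$ and slope $n$. If $n>\max(0,2g-2)$, then $\PP$ is a connected manifold of dimension $rn-(r-1)(g-1)$. If $n>2g-1$, then $|\mathcal L_N|$ has no base points.
\end{lemma}
\begin{proof}
After an \'etale base change, $\Sigma_\delta$ is divisible by $r$ in the group of sections. Translation by a section then turns $\mathcal L_N$ into $\cO(r\sigma_0)\otimes p^*N'$, whose direct image is $N'^{\oplus r}$. Comparing self-intersections gives the slope. The rest follows from Riemann--Roch, since a semistable bundle of slope greater than $2g-2$ has no $H^1$.
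\end{proof}

\subsection{Bundles without jumps}\label{nojumps}

Let $V$ be a bundle on a complex manifold $Y$, and $\gamma$ an endomorphism of $V$. The operator $\bar\partial+\gamma\,d\bar x$ defines a bundle $E(V,\gamma)$ on $Y\times T$. Let $\Omega\subset\CC$ be an open set that injects into $T^*$. The spectral construction \cite{FMW,BHT} says that $(V,\gamma)\mapsto E(V,\gamma)$ is an equivalence from pairs with eigenvalues in $\Omega$ to fibrewise semistable bundles of degree zero with Jordan--H\"older factors in $\Omega$. Here $V$ is the direct image of the spectral sheaf, and $\gamma$ is multiplication by $\zeta$. By Fourier expansion, the derived direct image of $\End E(V,\gamma)$ is the complex $\ad\gamma:\End V\to\End V$.

Translations of $T$ lift canonically to $E(V,\gamma)$. The same description therefore holds near a multiple fibre that is not a jump, with $V$ a $\mu_m$-equivariant bundle and $\gamma$ invariant. We call $(V,\gamma)$ a \emph{local model}.

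A semistable bundle $W$ of rank $r$ and degree zero on an elliptic curve is a sum of bundles $\lambda\otimes I_k$, where $I_k$ is the indecomposable unipotent bundle of rank $k$ \cite{At}. Let $a(\lambda,j)$ be the number of summands $\lambda\otimes I_k$ with $k\geq j$.

\begin{definition}
The \emph{type} of $W$ is the partition $(a_1,\dots,a_l)$ of $r$ formed by the non-zero numbers $a(\lambda,j)$. The type of a bundle on $X$ is its type on a general fibre.
\end{definition}

We have $h^0(\End W)=\sum a_k^2$. Thus $l=r$ means that $W$ is regular, and $l=1$ means that $W=\lambda^{\oplus r}$. In a local model, the type is conjugate to the partition given by the degrees of the invariant factors of $\gamma$. Under specialisation, it can therefore only increase in the dominance order.

Let $U\subset\PP$ be the open set of smooth curves that are transverse to all the $f_{b_i}$. A \emph{marking} of $S\in U$ is a choice, for each $i$, of lifts to $T_i^*$ of the $r$ points of $S\cap f_{b_i}$, with product $\delta|_{T_i}$. Marked curves form an unramified covering $\widetilde U\to U$ of degree $\prod m_i^{r-1}$. A bundle with determinant $\delta$ and spectral curve $S$ defines a marking by restriction to the $T_i$.

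\begin{proposition}\label{smoothcurves}
Let $n>\max(0,2g-2)$ and $S\in U$. The bundles with determinant $\delta$, spectral curve $S$ and a given marking form a torsor under the kernel of $\Nm:\Pic(S)\to\Pic(B)$. This kernel is an abelian variety of dimension $rn+(r-1)(g-1)$. All these bundles are stable and satisfy $H^2(X,\ad E)=0$.
\end{proposition}
\begin{proof}
The curve $S$ is ample, hence connected. Consider $q:X\times_BS\to X$; its source is a non-K\"ahler elliptic surface over $S$. Let $E$ have spectral curve $S$. In a local model at a smooth fibre, $V$ is a torsion-free $\cO_S$-module of rank one, hence free. At a multiple fibre, $\gamma$ has distinct eigenvalues. It follows that
\[ \pi_*\End E=p_*\cO_S,\qquad \pi_*(\End E\otimes K_X)=p_*\cO_S\otimes K_B, \]
and that $E=q_*L$ for a unique line bundle $L$ inducing the tautological section $S\to T^*$. Conversely, each such $L$ gives a bundle with spectral curve $S$.

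Twisting $L$ by reduced multiple fibres, we can obtain any marking. The $L$ with a given marking form a torsor under $\Pic(S)$, and $\det q_*L$ differs from $\delta$ by an element of $\pi^*\Pic(B)$. A twist by $H\in\Pic(S)$ changes the determinant by $\pi^*\Nm(H)$, and $\Nm$ is surjective. Its kernel is connected, because $H_1(S,\ZZ)\to H_1(B,\ZZ)$ is surjective by the Lefschetz theorem. The dimension follows by adjunction.

As $S$ is integral, $E$ has no subsheaf of intermediate rank, so it is stable. Finally, $H^1(J,K_J(-S))$ is dual to $H^1(B,V_N)=0$. Hence $h^0(\End E\otimes K_X)=h^0(S,p^*K_B)=g=h^0(K_X)$, and Serre duality gives the vanishing.
\end{proof}

\subsection{Bundles with jumps}

Suppose that $E$ jumps on the reduced fibre $T_0$. Let $Q^-$ be the part of negative slopes in the Harder--Narasimhan filtration of $E|_{T_0}$, and let $-d<0$ be its degree. The \emph{allowable modification} $\bar E=\ker(E\to Q^-)$ is locally free, and there are exact sequences
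\begin{equation}\label{modification}
0\to Q^+\to E|_{T_0}\to Q^-\to0,\qquad 0\to Q^-(-T_0)\to\bar E|_{T_0}\to Q^+\to0 .
\end{equation}
The divisor of a determinant is additive in exact sequences, so $S_{\bar E}=S_E-d\,f_{\pi(T_0)}$. The jumps thus correspond to the vertical components of $S_E$, and finitely many allowable modifications remove them.

\begin{lemma}\label{double}
If $E$ has type $(r)$ and jumps on a smooth fibre $T_b$, then $f_b$ has multiplicity at least two in $S_E$.
\end{lemma}
\begin{proof}
Otherwise $d=1$ and $\bar E$ does not jump on $T_b$. In a local model of $\bar E$, the endomorphism $\gamma$ is generically scalar, hence scalar. So $\bar E|_{T_b}=\lambda^{\oplus r}$, and $Q^+\otimes\lambda^{-1}$ is globally generated. But it has degree one and non-negative slopes, so it has a stable summand of degree one. This summand has only one section and is not globally generated.
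\end{proof}

\section{Stable bundles}

\subsection{Degree and stability}

We normalise the Gauduchon degree so that $\deg\pi^*H=\deg H$ for $H\in\Pic(B)$; then $\deg\cO_X(T_i)=1/m_i$. Stability means slope stability, and we put $\mu=\deg\delta/r$. \emph{In the rest of this section, $s=0$.}

Let $C\subset J$ be a horizontal curve. Adding the points of $C$ in each fibre gives a section of $p$. Choose a line bundle $L_C$ on $X$ with this section, and set
\[ \theta(C):=(C\cdot f)\,\mu-\deg L_C\ \in\RR/\ZZ . \]
This does not depend on the choice of $L_C$. We put $\theta(f_b)=0$ and extend $\theta$ linearly. Then $\theta(S)=0$ for all $S\in\PP$.

\subsection{Spectral sheaves}

There are a class $\alpha\in H^2(J,\cO_J^*)$ and an equivalence $\Phi:D^b(J,\alpha)\to D^b(X)$ which, locally over $B$, is Mukai's transform along the fibres; see \cite{BHT}, which follows \cite{Ca}, and also \cite{BM2}. Fix $S\in\PP$. A neighbourhood that retracts onto the support of $S$ has $H^2(\cO)=0$ and $H^3(\ZZ)=0$. We trivialise $\alpha$ there, and regard twisted sheaves supported on $S$ as ordinary sheaves. We write $[F]$ for the divisor of such a sheaf, counted with multiplicities.

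The following properties are local over $B$ and standard. The sheaf $\Phi(\cO_{(b,\lambda)})$ is the line bundle $\lambda$ on $T_b$. For $x\in X$, we have $\cO_x=\Phi(P_x)[1]$, with $P_x$ a line bundle on $f_{\pi(x)}$. If $F$ is supported on $S$, then $\Phi F$ has rank $[F]\cdot f$. Its only cohomology sheaves are $\Phi^0F$ and $\Phi^1F$, and the latter is torsion. If $E$ is a vector bundle, then $\Phi^{-1}E$ is the cokernel of the map used to define $S_E$, so it is a pure sheaf with divisor $S_E$. If $E$ is only torsion-free, then $\Phi^{-1}E$ is still a sheaf, since $E\subset E^{**}$.

Put $d(F)=\deg\Phi F-\mu\rk\Phi F$. This function is additive, equals $1$ on points, and vanishes on the $P_x$. Therefore
\begin{equation}\label{dformula}
d(F)=\chi(F)-\tilde\theta([F]),
\end{equation}
where $\tilde\theta$ is linear and $\tilde\theta(C)=\chi(\cO_C)-d(\cO_C)$ is a real lift of $\theta(C)$ for each component $C$ of $S$. We call a pure sheaf $F$ with $[F]=S$ \emph{stable} if $d(F)=0$ and $d(F')<0$ for every subsheaf $0\neq F'\neq F$.

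\begin{proposition}\label{dictionary}
The functor $\Phi$ identifies stable sheaves with divisor $S$ with stable bundles of slope $\mu$ and spectral curve $S$. Such a sheaf exists if and only if $S$ is in the image of $G$.
\end{proposition}
\begin{proof}
Let $F$ be stable. Then $\Hom(P_x,F)=\Hom(F,P_x)=0$ for all $x$. Since $K_J$ is trivial on the fibres, Serre duality shows that $\Ext^i(\cO_x,\Phi F)=\Ext^{i-1}(P_x,F)$ vanishes for $i\neq2$. Hence $E=\Phi F$ is a vector bundle. If $E'\subset E$ is saturated and of intermediate rank, then $\Phi^{-1}E'$ is a non-zero proper subsheaf of $F$. So $E'$ has slope less than $\mu$.

Conversely, let $E=\Phi F$ be a stable bundle of slope $\mu$. Let $0\neq F'\subset F$ satisfy $d(F')\geq0$, and put $F''=F/F'$. Then $\Phi^1F''=0$, and
\[ 0\to\Phi^0F'\to E\to\Phi^0F''\to\Phi^1F'\to0 \]
is exact. We have $d(F')=(\deg\Phi^0F'-\mu\rk\Phi^0F')-\deg\Phi^1F'$. Both terms contribute non-positively, so both vanish. Thus $\Phi^1F'$ has finite length, and $\Phi^0F'$ is either zero or of finite colength in $E$. In the first case, $\Hom(F',F)=\Ext^1(\Phi^1F',E)=0$, which is absurd. In the second, $\Phi F''$ has finite length, so $F''$ lies in degree $-1$ and must vanish. Hence $F$ is stable.

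Finally, a bundle of slope $\mu$ with spectral curve $S$ has determinant $\delta\otimes\pi^*H$, with $\deg H=0$. Twisting by an $r$-th root of $H^{-1}$ gives determinant $\delta$.
\end{proof}

\subsection{Existence of stable sheaves}

\begin{proposition}\label{obstruction}
Suppose that $S$ has an irreducible component $C$ with $C\cdot S=1$ and $\theta(C)=0$. Then there is no stable sheaf with divisor $S$.
\end{proposition}
\begin{proof}
Write $S=tC+R$, where $R$ does not contain $C$. As $C^2$ is even and non-negative, $C^2=0$ and $C\cdot R=1$. So $R$ meets $C$ transversally at a single point $y$, which is a smooth point of $R$.

Suppose that $F$ is stable. Let $F'$ be its largest subsheaf supported on $C$, and $F''$ its largest pure quotient supported on $C$. Then $F'\subset F''$. The sheaf $F''/F'$ is supported at $y$. It is a quotient of $F/F'$, which is a line bundle on $R$ near $y$. Hence it is a cyclic module over the discrete valuation ring $\cO_{R,y}$, in which an equation of $C$ is a uniformiser.

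Let $j\geq0$ be maximal such that $A:=I_C^jF''\neq0$. Then $A(jC)$ is a proper quotient of $F$, and $C^2=0$ gives $d(A)=d(A(jC))>0$. Since $I_CA=0$, the image of $A$ in $F''/F'$ has length at most one. So $d(A)-1\leq d(A\cap F')<0$. Thus $0<d(A)<1$, whereas $d(A)$ is an integer by \eqref{dformula}.
\end{proof}

\begin{proposition}\label{construction}
Suppose that $n>0$, and that $\theta(C)\neq0$ for every irreducible component $C$ of $S$ with $C\cdot S=1$. Then there is a stable sheaf with divisor $S$.
\end{proposition}
\begin{proof}
Write $S=\sum_vC_v$ as a sum of irreducible curves, with repetitions. Let $\Gamma$ be the graph with these vertices $v$, and with $C_v\cdot C_w$ edges between distinct vertices $v$ and $w$. Consider a decomposition $S=S_1+S_2$ into non-zero effective divisors with $S_1\cdot S_2\leq1$. The Hodge index theorem gives $S_1^2S_2^2\leq1$, so by parity we may assume that $S_1^2=0$. Then $S_1\cdot S=S_1\cdot S_2$. Since $S$ is ample, this number is $1$ and $S_1$ is an irreducible curve. It follows that $\Gamma$ is connected, and that $\theta$ is non-zero on each side of any bridge of $\Gamma$.

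Orient the edges, and consider the equations
\[ \sum_{e\text{ into }v}t_e-\sum_{e\text{ out of }v}t_e=-\theta(C_v),\qquad t_e\in\RR/\ZZ . \]
As $\theta(S)=0$, their solutions form a torsor under the torus $H_1(\Gamma,\RR/\ZZ)$. If $e$ is a bridge, then $t_e$ is a non-zero constant on this torsor. Otherwise $e$ lies on a cycle, and $t_e$ vanishes only on a nowhere dense closed subset. We can thus choose a solution with all $t_e\neq0$. Lift each $t_e$ to $(0,1)$, and put
\[ x_v=\sum_{e\text{ into }v}t_e+\sum_{e\text{ out of }v}(1-t_e),\qquad k_v=x_v+\tilde\theta(C_v)-\chi(\cO_{C_v})\in\ZZ. \]
For a set $I$ of vertices, let $S_I=\sum_{v\in I}C_v$, and let $e(I)$ be the number of edges with both ends in $I$. Then $\chi(\cO_{S_I})=\sum_{v\in I}\chi(\cO_{C_v})-e(I)$, so
\begin{equation}\label{cut}
\chi(\cO_{S_I})+\sum_{v\in I}k_v-\tilde\theta(S_I)=\sum_{v\in I}x_v-e(I).
\end{equation}
The right side is a sum of positive terms, one for each edge with exactly one end in $I$. It is therefore zero if $S_I=S$, and positive if $0\neq S_I\neq S$.

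It remains to realise these numbers by a sheaf. For a component $C$ of multiplicity $t$, arrange the integers attached to its copies as $k_1\leq\dots\leq k_t$. Choose a line bundle $L$ on the scheme $S$ with degree $k_t$ on each such $C$. For $1\leq j<t$, choose $k_{j+1}-k_j$ curvilinear schemes of length $j$ transverse to $C$. We place all these schemes at distinct smooth points of $S_{\rm red}$. Let $Z\subset S$ be their union, and put $F=I_Z\otimes L$.

The sheaf $F$ is pure, and it is invertible on $S$ at the generic points. Its pure quotients are therefore its images $F_{S'}$ in $L|_{S'}$, for $0<S'\leq S$. If $C$ has multiplicity $a$ in $S'$, its contribution to $\chi(F_{S'})-\chi(\cO_{S'})$ is
\[ ak_t-\sum_{j=1}^{t-1}(k_{j+1}-k_j)\min(j,a)=k_1+\dots+k_a . \]
So $d(F_{S'})$ is given by \eqref{cut} for some $I$ with $S_I=S'$, and $F$ is stable.
\end{proof}

\section{Moduli spaces}

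The space $\cM$ is a complex space \cite{LT}. Near $E$, it is defined by $h^2(\ad E)$ equations in $H^1(\ad E)$, and $h^1(\ad E)-h^2(\ad E)=2rn$. Every irreducible component thus has dimension at least $2rn$. If $n<0$, then $\PP$ and $\cM$ are empty.

\subsection{The image of the graph map}

\begin{theorem}\label{image}
Suppose that $X$ has no multiple fibres.

(i) If $n>0$, the image of $G$ consists of the divisors $S\in\PP$ that have no irreducible component $C$ with $C\cdot S=1$ and $\theta(C)=0$. In particular, $G$ is surjective if $n>1$.

(ii) If $n=0$, the image consists of the divisors $tC\in\PP$, with $C$ irreducible, such that $t=1$, or $g\geq2$, or $g=1$ and $\theta(C)$ has order exactly $t$.
\end{theorem}
\begin{proof}
The criterion in (i) follows from Propositions \ref{dictionary}, \ref{obstruction} and \ref{construction}. A curve with $C\cdot S=1$ is horizontal since $r\geq2$, and then $n\leq1$ by \eqref{hodge}.

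If $n=0$, the components of $S$ are disjoint and have square zero. A stable sheaf $F$ has connected support, so we may assume that $S=tC$. The translates of $C$ under $T^*$ are disjoint or equal. If $H$ is the finite stabiliser of $C$, the map $(C\times T^*)/H\to J$ is therefore bijective, hence an isomorphism. So $C$ is smooth and \'etale over $B$.

The natural map $F(-C)\to F$ is a non-surjective map between stable sheaves, so it vanishes. Stable sheaves are thus the same as stable bundles on $C$ of rank $t$ and Euler characteristic $t\tilde\theta(C)$. For $t>1$, such bundles always exist if $g\geq2$ and never if $g=0$. If $g=1$, they exist exactly when the rank and the Euler characteristic are coprime \cite{At}.
\end{proof}

\begin{remark}
For $r=2$, part (i) gives the two exceptional sets found in \cite[\S4.3]{BM}. Part (ii) includes the pull-backs of stable bundles on $B$, studied in \cite{Te}.
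\end{remark}

\subsection{Fibres of the graph map}

We allow multiple fibres again. Put
\[ \chi_j=(2j-1)(g-1)+\sum_{i=1}^s\Big\lfloor j\Big(1-\frac1{m_i}\Big)\Big\rfloor,\qquad D_a=\sum_{j=2}^a\chi_j,\qquad D_1=0 . \]
Thus $\chi_j=\chi(B,\pi_*K_X^j)$, and $D_r$ is the right side of \eqref{introbound}.

\begin{proposition}\label{fibres}
In any fibre of $G$, the bundles of type $(a_1,\dots,a_l)$ form a set of dimension at most
\[ rn+(l-1)(g-1)+\sum_{k=1}^lD_{a_k}. \]
\end{proposition}

We first prove a local statement. Let $Z$ be a complex manifold, $b:Z\to\CC$ a holomorphic function, and $w$ the coordinate on $\CC$. Put $u=w-b(z)$. We consider two cases.

(I) $\fa=\fa'=M_r(\CC\{u\})$, and $\langle x,y\rangle=\Res\tr(xy)\,du$.

(II) The function $b$ is constant. The algebra $\fa\subset M_r(\CC\{u\})$ consists of the matrices that are upper triangular modulo $u$, and $\fa'$ of those that are strictly so. Here $\langle x,y\rangle=\Res\tr(xy)\,du/u$.

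In both cases, $\fa'$ is an ideal of $\fa$ and is the annihilator of $\fa$. A superscript $\gamma$ denotes the centraliser of $\gamma$.

\begin{lemma}\label{local}
Let $\gamma(w,z)$ be a matrix, holomorphic near $\{u=0\}$, with $\gamma(\cdot,z)\in\fa$. Suppose that its characteristic polynomial does not depend on $z$. For $z$ in a non-empty open subset of $Z$, the derivatives $\partial_\xi\gamma$, $\xi\in T_zZ$, taken with $w$ fixed, span a subspace $W$ of the torsion submodule $N$ of $\fa/[\gamma,\fa]$, and
\[ 2\dim W\leq\dim N-\dim\fa/\fa'+\dim\fa^\gamma/\fa'^\gamma . \]
\end{lemma}
\begin{proof}
Let $N'$ be the torsion submodule of $\fa'/[\gamma,\fa']$, and $\iota:N'\to N$ the natural map. Elements of $N'$ and $N$ are classes of commutators $[\gamma,x]$, with $x$ meromorphic. The maps $\ad\gamma$ on $\fa$ and $-\ad\gamma$ on $\fa'$ are transposes of each other. Putting them in Smith normal form shows that
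\[ N'\times N\to\CC,\qquad([\gamma,x],[\gamma,y])\mapsto\langle x,[\gamma,y]\rangle \]
is a perfect pairing. Since $\langle x,[\gamma,x]\rangle=0$, it induces a symplectic form on $\iota(N')$. By the snake lemma, $\dim\ker\iota=\dim\fa/\fa'-\dim\fa^\gamma/\fa'^\gamma$. It therefore suffices to show that $W$ is an isotropic subspace of $\iota(N')$.

Work over the field of meromorphic germs in $(w,z)$ at a point of $\{u=0\}$. The invariant factors of $\gamma$ are monic divisors of its characteristic polynomial, so they are holomorphic and independent of $z$. Hence $\gamma=k^{-1}\gamma_0k$, with $k(w,z)$ meromorphic and $\gamma_0(w)$ holomorphic. After a constant conjugation, $\gamma_0\in\fa$.

Apply the Cartan decomposition in case (I), and the Iwahori--Bruhat decomposition in case (II), over the discrete valuation ring of the divisor $u=0$. Near a general point of this divisor, we obtain $k=k_1\omega k_2$. Here $k_1,k_2$ are holomorphic families of units of $\fa$, and $\omega$ is a monomial matrix whose non-zero entries are powers of $u$. Conjugating $\gamma$ by $k_2$ does not affect the statement, so we take $k_2=1$. Put $\fb=\omega^{-1}\fa\omega$ and $\fb'=\omega^{-1}\fa'\omega$. Then
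\[ \gamma\in\fa\cap\fb,\qquad\partial_\xi\gamma=[\gamma,k^{-1}\partial_\xi k]. \]

In case (II), $k^{-1}\partial_\xi k$ lies in $\fb$. It is the sum of a constant diagonal matrix and an element $x_\xi\in\fb'$. So $W$ is spanned by the classes of the $[\gamma,x_\xi]$. These lie in $\fa\cap\fb'$, which is contained in $\fa'$ because elements of $\fb'$ have diagonal entries divisible by $u$. Moreover $\langle x_\xi,[\gamma,x_\eta]\rangle\in\langle\fb',\fb'\rangle=0$, as required.

In case (I), we may take $\omega=u^\nu$, with $\nu$ an integral diagonal matrix. Then $k^{-1}\partial_\xi k=x_\xi-(\partial_\xi b)\,\nu/u$, with $x_\xi\in\fb$. If $b$ is constant, we conclude from $\langle\fb,\fb\rangle=0$. Otherwise we may assume that $b$ is a submersion. As the form is alternating, it is enough to consider pairs $\xi,\eta$ with $\partial_\eta b=0$. Then $\partial_\eta\gamma\in\fb$, and
\[ \langle k^{-1}\partial_\xi k,\partial_\eta\gamma\rangle=-(\partial_\xi b)\,\partial_\eta\tr\big(\nu\,\gamma(b(z),z)\big). \]
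Since $\gamma\in\fa\cap\fb$, the matrix $\gamma(b(z),z)$ is block triangular for the eigenspaces of $\nu$. The last trace is thus a sum of its eigenvalues, weighted in some order by the entries of $\nu$. It takes finitely many values on each level set of $b$, so its derivative along $\eta$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibres}]
Consider any family of bundles $E=E_z$ over a manifold $Z$, not necessarily stable, with constant spectral curve $S$ and constant type $(a_1,\dots,a_l)$. Let $\kappa:T_zZ\to H^1(\End E)$ be its Kodaira--Spencer map. We show that, at some point of $Z$,
\begin{equation}\label{KS}
\rk\kappa-h^0(\End E)\leq r\,n(S)+l(g-1)+\sum_kD_{a_k}.
\end{equation}
This suffices. Indeed, take a manifold $Z_0$ in the set under consideration, and twist its bundles by $\pi^*\Pic^0(B)$. For the resulting family, the left side of \eqref{KS} is $\dim Z_0+g-1$. In proving \eqref{KS}, we may shrink $Z$ freely.

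\emph{Step 1: removing the jumps.} Suppose that the bundles jump on $T_0$. After shrinking, their allowable modifications form a family of the same type, with Kodaira--Spencer map $\bar\kappa$. Both $\kappa$ and $\bar\kappa$ are induced by a map $\kappa_1$ to $H^1(\mathcal N)$, where $\mathcal N=\End E\cap\End\bar E$. By \eqref{modification},
\[ \End E/\mathcal N=\mathcal Hom(Q^+,Q^-),\qquad\End\bar E/\mathcal N=\mathcal Hom(Q^-(-T_0),Q^+). \]
The first bundle has negative slopes, hence no sections. The second has positive slopes and degree $rd$, hence $rd$ independent sections. The cohomology sequences give
\[ \rk\kappa-h^0(\End E)\leq\rk\kappa_1-h^0(\mathcal N)\leq\rk\bar\kappa-h^0(\End\bar E)+rd . \]
Since $n(S_{\bar E})=n(S)-d$, we may assume by induction that there are no jumps. We write $n=n(S)$ and $e=\sum a_k^2$.

\emph{Step 2: flags on the multiple fibres.} We may assume that $h_i=h^0(T_i,\End E)$ is constant. Complete flags of degree-zero subbundles of $E|_{T_i}$ correspond to complete flags preserved by a matrix whose centraliser has dimension $h_i$. They form a variety of dimension $(h_i-r)/2$ \cite{St}. Hence there is a submersion $Z'\to Z$, of relative dimension $\sum(h_i-r)/2$, whose fibres are manifolds of such flags on all the $T_i$.

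Let $\mathcal I\subset\End E$ be the subsheaf preserving the flags, and $\kappa'$ the Kodaira--Spencer map of $Z'$, with values in $H^1(\mathcal I)$. Vertical tangent vectors inject into $H^0(\End E/\mathcal I)$. The cohomology sequence therefore gives
\begin{equation}\label{flags}
\rk\kappa-h^0(\End E)+\tfrac12\sum_i(h_i-r)\leq\rk\kappa'-h^0(\mathcal I).
\end{equation}

\emph{Step 3: the Leray sequence.} Put $\mathcal Z=\pi_*\mathcal I$ and $\mathcal R=R^1\pi_*\mathcal I$. Both have rank $e$. In a local model, they are the kernel and cokernel of $\ad\gamma$ on an algebra $\fa$. At a smooth fibre, $\fa$ is as in case (I). At $b_i$, it is the algebra of invariant endomorphisms of $V$ that preserve a flag in the central fibre. This is case (II), as one sees by choosing a basis of $\mu_{m_i}$-eigenvectors adapted to the flag, ordering it by characters, and rescaling it to an invariant basis.

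Put $\alpha_i=\dim\fa^\gamma/\fa'^\gamma$ at $b_i$. The trace pairing $\mathcal Z\times\mathcal R\to R^1\pi_*\cO_X=\cO_B$ gives an injection $\mathcal Z\to\mathcal R^*$. It is bijective away from the $b_i$. At $b_i$ it is the inclusion $\fa^\gamma\subset u^{-1}\fa'^\gamma$, of colength $e-\alpha_i$. Let $\ell$ be the length of the torsion of $\mathcal R$. Since $\End E/\mathcal I$ has degree zero on each $T_i$,
\begin{equation}\label{degZ}
-2rn=\chi(\End E)=\chi(\mathcal I)=2\deg\mathcal Z+\sum_i(e-\alpha_i)-\ell .
\end{equation}

The torsion of $\mathcal R$ is supported at the $b_i$ and at the points where $h^0(T_b,\End E)>e$. After shrinking $Z'$, these points are given by finitely many holomorphic maps $Z'\to B$ with disjoint graphs. If there are none, we add a constant map. Apply Lemma \ref{local} to each map in turn. It shows that the image of $\kappa'$ in $H^0(\mathcal R)$ consists of torsion sections, and has dimension at most $\frac12\big(\ell+\sum(\alpha_i-r)\big)$. The kernel of $H^1(\mathcal I)\to H^0(\mathcal R)$ is $H^1(\mathcal Z)$. With \eqref{degZ}, we obtain
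\[ \rk\kappa'-h^0(\mathcal I)\leq-\chi(\mathcal Z)+\tfrac12\Big(\ell+\sum_i(\alpha_i-r)\Big)=rn+e(g-1)+\tfrac s2(e-r). \]
By \eqref{flags}, it follows that
\begin{equation}\label{almost}
\rk\kappa-h^0(\End E)\leq rn+e(g-1)+\tfrac12\sum_i(e-h_i).
\end{equation}

\emph{Step 4: a lower bound for $h_i$.} The least sum of squares of $m$ integers with sum $a$ is
\[ \varphi_m(a)=\sum_{j=1}^a\big(2\lceil j/m\rceil-1\big), \]
which is a convex function of $a$. Each number $a(\lambda,j)$ for the pull-back of $E|_{T_i}$ to $T$ is the sum of the corresponding numbers on $T_i$ over the $m_i$ lifts of $\lambda$. So $h_i\geq\sum\varphi_{m_i}(a(\lambda,j))$. The type of this pull-back dominates the type of $E$, and convexity gives $h_i\geq\sum_k\varphi_{m_i}(a_k)$. Finally,
\begin{equation}\label{Da}
a^2(g-1)+\tfrac12\sum_i\big(a^2-\varphi_{m_i}(a)\big)=g-1+D_a .
\end{equation}
Thus \eqref{almost} implies \eqref{KS}.
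\end{proof}

\subsection{Irreducibility and dimension}

Put
\[ \beta=\max_{2\leq a\leq r}\frac{D_a}{a-1}. \]
The sequence $\chi_j-(2j-1)(g-1)$ is non-decreasing, and hence so is the sequence of its averages $D_a/(a-1)-(a+1)(g-1)$. For $g\geq1$, this gives
\begin{equation}\label{average}
(r-1)\beta=D_r,\qquad D_a\leq(a-1)\big(\beta-(r-a)(g-1)\big)\quad(1\leq a\leq r).
\end{equation}

\begin{theorem}\label{irreducible}
Let $X$ be a minimal non-K\"ahler elliptic surface, and suppose that
\begin{equation}\label{bound}
n>0\qquad\text{and}\qquad\big(r-\tfrac12\big)n>(r-1)\beta .
\end{equation}
If $g=1$, suppose also either that $n\geq2$, or that $s=0$ and no curve on $J$ has intersection number $1$ with the divisors of $\PP$.

Then $\cM$ is a non-empty, reduced and irreducible local complete intersection of dimension $2rn$. The open subset $G^{-1}(U)$ is smooth and dense. The fibre of $G$ over $S\in U$ consists of $\prod m_i^{r-1}$ copies of the Prym variety of $S\to B$.
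\end{theorem}

For $g\geq1$, condition \eqref{bound} is \eqref{introbound}. If $g=0$, then $n=c_2$ is an integer. If moreover $\deg K_X\leq0$, then \eqref{Da} and $\varphi_m(a)\geq a^2/m$ give $D_a\leq1$, so \eqref{bound} only asks that $n>0$. In all cases the hypotheses imply $n>2g-2$, so Lemma \ref{base} and Proposition \ref{smoothcurves} apply.

\begin{lemma}\label{marked}
Under the hypotheses of Theorem \ref{irreducible}, $\widetilde U$ is non-empty and connected.
\end{lemma}
\begin{proof}
For $g\geq2$, the inequality $D_r\geq(r^2-1)(g-1)+s\lfloor r^2/4\rfloor$ gives
\begin{equation}\label{nlarge}
n>\tfrac{16}5(g-1)+\tfrac45s\quad(r\geq3),\qquad n>2g-2+\tfrac23s\quad(r=2).
\end{equation}

We first show that a general $S\in\PP$ is smooth. If $n>2g-1$, this is Bertini's theorem. Two cases remain. If $g=1$ and $s=0$, then $J$ is an abelian surface. A general member of an ample linear system on it is smooth, unless the system has degree one on an elliptic curve \cite[\S\S10.1, 11.8]{BL}.

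The other case is $r=2$, $g\geq2$. Here $J$ is a double cover of the ruled surface $\mathbb F_\delta$ of \cite{BM}, with smooth branch curve. The divisor $S$ is the pull-back of the sum of $k$ fibres and a section $A$ with $A^2=2n-2k\geq0$. By Riemann--Roch and Clifford's theorem for $\cO_A(A)$, the divisors with a given $k\geq1$ depend on at most $\max(2n-k+1-g,\,n+1)$ parameters. This is less than $\dim\PP=2n+1-g$. So $k=0$ in general, and $\cO_A(A)$, of degree $2n\geq2g$, is non-special and globally generated. By Sard's theorem, a general $A$ is transverse to the branch curve, and then $S$ is smooth.

This proves the lemma if $s=0$. Let $s>0$. We claim that, for general $N$, the evaluation of $H^0(V_N)$ at any $t=\min(s,2)$ of the points $b_i$ is surjective. It suffices to show that a general degree-zero twist of a semistable rank-$r$ bundle $W$ of slope $n-t$ has no $H^1$. If $g=0$, or if $g\geq2$ and $r\geq3$, then $n-t>2g-2$. If $g=1$, then $n-t\geq0$, and we use \cite{At}. If $g\geq2$ and $r=2$, then $n-t>2g-3$. A non-zero map from $W$ to a line bundle of degree $2g-2$ is then surjective. The tangent space to the Quot scheme at such a quotient is $H^0$ of a line bundle of degree at most one. These quotients thus depend on at most $1<g$ parameters, which proves the claim.

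Fix a general $N$. Let $Q_i\cong\mathbb P^{r-1}$ be the complete linear system of $\mathcal L_N|_{f_{b_i}}$, and $H_i\subset Q_i$ the hypersurface of non-reduced divisors. The effective divisors of degree $r$ on $T_i^*$ with product $\delta|_{T_i}$ form a projective space. It defines a connected covering of $Q_i\setminus H_i$. The monodromy group $\Gamma_i$ of this covering is transitive, and is normally generated by the meridians of $H_i$.

Over $|\mathcal L_N|$, the covering $\widetilde U$ is the fibre product of the pull-backs of these coverings under the linear projections $|\mathcal L_N|\dashrightarrow Q_i$, with the singular curves removed. This removal does not change the monodromy group $\Gamma\subset\prod\Gamma_i$. By the claim, $\Gamma$ surjects onto each factor, and the cones over $H_i$ and $H_j$ have no common component for $i\neq j$. So $\Gamma\cap\Gamma_i$ is normal in $\Gamma_i$, and contains a meridian of every component of $H_i$. Hence $\Gamma=\prod\Gamma_i$, which is transitive on the markings.
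\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}]
By Proposition \ref{smoothcurves}, $G^{-1}(U)$ is a manifold of dimension $2rn$. It maps onto $\widetilde U$, with connected fibres of dimension $2rn-\dim\widetilde U$. This map is therefore open, and Lemma \ref{marked} shows that $G^{-1}(U)$ is non-empty and connected. It remains to prove that every irreducible component of $\cM$ meets it. Indeed, $\cM$ is then irreducible of the expected dimension, hence a local complete intersection. Being generically smooth, it is also reduced.

In a given component, choose a smooth connected open subset $Z$ of the reduced space on which the type $(a_1,\dots,a_l)$ is constant and $G$ is a submersion onto a submanifold $Y\subset\PP$. Since $\dim Z\geq2rn$, Proposition \ref{fibres} gives
\begin{equation}\label{need}
\dim Y+(l-1)(g-1)+\sum_kD_{a_k}\geq rn .
\end{equation}
If $l=r$, or if $g=1$ and $s=0$, this says that $\dim Y\geq\dim\PP$. Then $Y$ meets $U$, as required. We show that \eqref{need} is impossible in all other cases. We may now assume that $n\geq2$ if $g\geq1$.

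Suppose that $l=1$. A divisor in $Y$ is the sum of $r\Sigma$ and $n$ fibres, where $\Sigma$ is one of the finitely many sections whose $r$-th multiple in the group law is $\Sigma_\delta$. By Lemma \ref{double}, every fibre that moves has multiplicity at least two, so $\dim Y\leq n/2$. The left side of \eqref{need} is at most $n/2+(r-1)\beta<rn$.

Suppose that $2\leq l<r$. Write a general member of $Y$ as $\sum_{j=1}^qt_jC_j$ plus $k$ fibres, with distinct horizontal curves $C_j$. Put $r_j=C_j\cdot f$ and $n_j=n(C_j)$. We have $\sum r_j\leq l$, and $k+\sum t_jn_j\leq n$ by \eqref{hodge}.

If $g=0$, the K\"unneth formula shows that $C_j$ depends on $r_jn_j+r_j$ parameters. If $g\geq1$, both $\cO_{C_j}(C_j)$ and its Serre dual $p^*K_B|_{C_j}$ have sections. By Clifford's inequality for integral Gorenstein curves, $C_j$ then depends on at most $r_jn_j+1$ parameters. Fixing $\Sigma_\delta$ imposes at least one condition, as one sees by translating along $T^*$.

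Let $\rho$ be the largest of $1$ and the numbers $r_j/t_j$. Then $k+\sum r_jn_j\leq\rho n$. Moreover,
\[ \rho\leq l-1\qquad\text{and}\qquad\rho+q-1\leq l. \]
For $q\geq2$, this follows from $\sum r_j\leq l$. For $q=1$, we have $t_1\geq2$ since $r_1\leq l<r$, so $\rho\leq l/2$. Consequently,
\[ \dim Y\leq\begin{cases}\rho n+l-1\leq(l-1)(n+1)&\text{if }g=0,\\ \rho n+q-1\leq(l-1)n+1&\text{if }g\geq1.\end{cases} \]

On the other hand, $\sum(a_k-1)=r-l$, so $\sum D_{a_k}\leq(r-l)\beta$. If $g\geq1$, then \eqref{average} and $r-a_k\geq l-1$ improve this to
\[ (l-1)(g-1)+\sum_kD_{a_k}\leq(r-l)\beta . \]
By \eqref{bound}, we have $(r-l)\beta<(r-l+\frac12)n$. So the left side of \eqref{need} is less than $(r-\frac12)n$ if $g=0$, and less than $(r-\frac12)n+1\leq rn$ if $g\geq1$. This is the desired contradiction.
\end{proof}

The case $l=1$ is what makes the bound optimal.

\begin{proposition}\label{sharp}
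Let $g\geq1$, and let $n\geq2$ be an integer with $(r-\frac12)n\leq D_r$. For some $\delta\in P_2$, and for every $\delta\in\pi^*\Pic(B)$ if $s=0$, the bundles of type $(r)$ in $\cM_{r,\delta,n}$ form a set of dimension at least
\[ D_r+rn+\lfloor n/2\rfloor\geq2rn . \]
Hence the conclusion of Theorem \ref{irreducible} fails. If also $n\geq2g$, then $\cM_{r,\delta,n}$ is reducible.
\end{proposition}
\begin{proof}
Regard $B$ as an orbifold with points $b_i$ of order $m_i$. Orbifold bundles $V$ pull back to $X$, and the pull-back preserves degrees. Call $V$ balanced if, at each $b_i$, the multiplicities of the $m_i$ characters differ by at most one. By orbifold Riemann--Roch and \eqref{Da}, a stable balanced bundle of rank $r$ has $D_r$ moduli with fixed determinant.

Every balanced bundle deforms to a stable one. Otherwise, generic smoothness would give a member $V$ of its versal family with a destabilising subbundle $W$ such that $H^1(\mathcal Hom(W,V/W))=0$. But this sheaf has degree at most zero. Since $D_r>0$, either $g\geq2$ or it carries a non-trivial character at $b_1$. In both cases its Euler characteristic is negative, a contradiction.

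Put $k=\lfloor n/2\rfloor$, and choose distinct ordinary points $x_1,\dots,x_k\in B$. Take a stable balanced bundle $V'$ and a bundle $V\supset V'$ with $V/V'=\bigoplus\CC_{x_j}$. After a small deformation of the pair, both are stable. Put $\delta=\pi^*\det V'$; if $s=0$, any determinant can be obtained in this way. Let $H_j\subset V_{x_j}$ be the hyperplane defined by $V'$. Choose line bundles $L_j$ on $T_{x_j}$, of degrees at least two and with total degree $n$. Choose linear maps $q_j:V_{x_j}\to H^0(L_j)$ with base-point-free image and $\ker q_j\subset H_j$. Then
\[ E=\ker\Big(\pi^*V\to\bigoplus_jL_j\Big) \]
is a bundle of type $(r)$, with determinant $\delta$ and $c_2=n$.

A saturated subsheaf of $E$ restricts to a trivial subbundle on a general fibre. It is therefore $E\cap\pi^*W$ for a subbundle $W\subset V$. Its degree is
\[ \deg W-\#\{j:q_j(W_{x_j})\neq0\}\leq\deg(W\cap V'). \]
As $V'$ is stable, so is $E$.

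Now vary $V$, the $x_j$, the $L_j$ and the $q_j$, keeping $\delta$ fixed and taking each $q_j$ up to a scalar. Stability is preserved under small deformations. The number of parameters is
\[ D_r+\sum_j\big(1+1+(r\deg L_j-1)\big)=D_r+rn+k . \]
The quotient $E^*/\pi^*V^*\cong\bigoplus L_j^{-1}$ has no sections, so $V^*$ is the orbifold direct image of $E^*$. Since $V$ is simple, $E$ determines these data up to the order of the points. This proves the dimension bound; it is at least $2rn$ because $D_r$ is an integer.

These bundles have non-reduced spectral curves. If $\cM$ had pure dimension $2rn$ and $G^{-1}(U)$ were dense, they would lie in an analytic subset of smaller dimension. Finally, if $n\geq2g$, then $U\neq\emptyset$ by Lemma \ref{base}. Proposition \ref{smoothcurves} then gives a component of dimension $2rn$, which cannot contain this family.
\end{proof}

\begin{remark}
Let $r=2$, $s=0$ and $\delta=\cO_X$. By \cite[\S4.2]{BM}, the locus of regular bundles is smooth of dimension $4c_2$ for $c_2\geq g$. The first arXiv version of that paper also describes this locus as dense. For $g\geq2$, our results show that it is dense for $c_2>2g-2$, but not for $g\leq c_2\leq2g-2$.
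\end{remark}

\subsection{Integrable systems}

Let $s=0$, $g\leq1$ and $n>0$. A non-zero section of $K_X^{-1}$ embeds $H^0(\ad E\otimes K_X)$ into $H^0(\ad E)=0$, so $\cM$ is smooth. As in \cite[\S4.5]{BM}, this section and the cup product on $H^1(\ad E\otimes K_X)$ define a Poisson structure on $\cM$, which is symplectic if $g=1$.

\begin{proposition}
Under these assumptions, the following hold in every rank.

(i) The map $G$ is flat, of relative dimension $rn+(r-1)(g-1)$.

(ii) Under the hypotheses of Theorem \ref{irreducible}, $G$ is an algebraically completely integrable system: its general fibre is an abelian variety, and its components Poisson commute.

(iii) The map $G$ induces a bijection between the connected components of $\cM$ and those of its image, which is described in Theorem \ref{image}. If $g=1$, $\delta=\cO_X$ and $c_2=1$, there are at least $r-1$ components.
\end{proposition}
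\begin{proof}
(i) The bound of Proposition \ref{fibres} is $rn+(\sum a_k^2-1)(g-1)$. This is at most $rn+(r-1)(g-1)=\dim\cM-\dim\PP$. An equidimensional map between manifolds is flat.

(ii) At a general point $E$, the tangent space to the fibre is $H^1(B,\pi_*\ad E)$, by Proposition \ref{smoothcurves}. By Serre duality, the conormal space is $H^1(B,\pi_*\ad E\otimes K_B)$. The product of two classes in this space factors through a second cohomology group on the curve $B$, so it vanishes.

(iii) By Theorem \ref{irreducible}, we may assume that $g=1$ and that $C\cdot S=1$ for a curve $C$, which is elliptic by the Hodge index theorem. A general $S$ is then the union of a section of $J\to J/C$ and of distinct translates of $C$. A stable sheaf $F$ on this nodal tree is indecomposable, hence a line bundle. Its multidegree is determined by $d(F)=0$ and by the conditions $0<d(F|_{C'})<1$ on the translates $C'$ of $C$. So a non-empty fibre over such an $S$ is a torsor under the kernel of $\Nm:\Pic^0(S)\to\Pic^0(B)$. This kernel is connected, by the Lefschetz theorem. The bijection follows, because $G$ is open and removing a nowhere dense analytic subset does not change the components of a manifold.

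If $\delta=\cO_X$ and $c_2=1$, the divisors in $\PP$ are the $f_b+\sum_{j=1}^r\sigma_{\lambda_j}$ with $\sum\lambda_j=0$. The image of $G$ is defined by the conditions $\theta(\sigma_{\lambda_j})\neq0$. The map $\lambda\mapsto\theta(\sigma_\lambda)$ is a continuous surjective homomorphism $T^*\to\RR/\ZZ$, by the degree formula in \cite[\S3.1]{BM}. The sum of the representatives in $(0,1)$ of the $\theta(\sigma_{\lambda_j})$ is thus continuous on the image, and its values are exactly $1,\dots,r-1$.
\end{proof}

\end{document}
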